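\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A closed formula for large centrally symmetric\\ $2$-neighborly polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can one simply write down a centrally symmetric $2$-neighborly $d$-polytope with $2^{d-1}+2$ vertices? Novik proved that such polytopes exist by perturbing a cube, one pair of vertices at a time. We give a closed formula for the vertices and verify it by a three-line computation.
\end{abstract}

\section{Introduction}
This note gives a short, self-contained proof of Novik's theorem on centrally symmetric $2$-neighborly polytopes with many vertices. A set $S\subset\R^d$ is {\em centrally symmetric}, or {\em cs}, if $S=-S$. The points $x$ and $-x$ form an {\em antipodal pair}. A {\em $d$-polytope} is a $d$-dimensional convex hull of finitely many points, and a cs polytope is {\em $2$-neighborly} if any two of its vertices $x,y$ with $y\neq\pm x$ are joined by an edge.

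Linial and Novik \cite{LinNov} showed, by the volume argument of Danzer and Gr\"unbaum \cite{DanzGrunb}, that a cs $2$-neighborly $d$-polytope has at most $2^d$ vertices. Barvinok, Lee, and Novik \cite{BLN} found examples with roughly $3^{d/2}$ vertices. The next advance came from {\em acute sets}, that is, sets in which all triangles are acute. After work of Zakharov \cite{Zakh}, and starting from low-dimensional examples of an anonymous enthusiast, Gerencs\'er and Harangi \cite{GerHar} found acute sets of size $2^{d-1}+1$ in $\R^d$. Novik \cite{Nov} adapted their method to prove the following.

\begin{theorem}[Novik] \label{main}
For every $d\geq 2$, some cs $2$-neighborly $d$-polytope has exactly $2^{d-1}+2$ vertices.
\end{theorem}

The proof in \cite{Nov} is the only one we know of. It moves the vertices of a $(d-1)$-cube by induction, with a new tolerance chosen by continuity at each step, and it relies on a lemma from \cite{GerHar} that controls two kinds of angles. Two apexes are then added, and their angles are checked separately. Finally, a two-case argument, which uses the cone of a polytope at a vertex, turns acute angles into edges.

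We avoid these steps by placing all the points on the unit sphere. Let $m=2^{d-2}$, and let $v_1,\ldots,v_m$ be the vectors in $\{\pm1\}^{d-1}$ whose first coordinate is $1$, listed in any order. Put $v_0=v_1$, and for $0\leq i\leq m$ define
\begin{equation}\label{points}
t_i=d^{-i},\qquad a_i=\sqrt{\frac{1-t_i^2}{d-1}},\qquad p_i=(a_iv_i,\,t_i)\in\R^d .
\end{equation}
Our polytope is $\conv(\pm p_0,\ldots,\pm p_m)$.

The proof rests on one function. For unit vectors $x,y,z$, let
\begin{equation}\label{F}
F(x,y,z):=1+\ip xy+\ip yz+\ip zx=\ip{z+x}{z+y}.
\end{equation}
The first expression shows that $F$ is symmetric in its three arguments, and the second is easy to estimate coordinate by coordinate. Call a finite cs set of unit vectors {\em positive} if $F(x,y,z)>0$ whenever $x,y,z$ are taken from three different antipodal pairs of the set. Theorem \ref{main} is immediate from the next two lemmas.

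\begin{lemma}\label{edges}
If a positive set $S$ spans $\R^d$, then $\conv(S)$ is a cs $2$-neighborly $d$-polytope with vertex set $S$.
\end{lemma}

\begin{lemma}\label{construction}
The set $\{\pm p_0,\ldots,\pm p_m\}$ is positive, spans $\R^d$, and has $2^{d-1}+2$ elements.
\end{lemma}

The idea of pulling the vertices of a cube inward while lifting them to rapidly decreasing heights comes from \cite{GerHar}, and the idea of doing so in antipodal pairs comes from \cite{Nov}. Positivity is Novik's notion of an almost acute set, specialized to the sphere, and Lemma \ref{edges} is the easy (rectangle) case of her argument for \cite[Lemma 2]{Nov}. The inequalities $F\geq0$ are also familiar as the triangle inequalities for cuts; see \cite{DezaLaur}. Our contribution is the use of the sphere, formula \eqref{points}, and its direct verification. On the sphere the three angle conditions of a triangle become values of one symmetric function, and that function can be expanded at whichever point is most convenient.

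Section 2 proves Lemma \ref{edges}, and Section 3 proves Lemma \ref{construction}; neither uses any of the cited results. Section 4 contains remarks and questions.

\section{Polytopes with a positive vertex set}
Here we prove Lemma \ref{edges}. Since $S$ is cs and spans $\R^d$, the set $P=\conv(S)$ is a cs $d$-polytope. Each $x\in S$ is the only maximizer of $\ip{x}{\cdot}$ on the unit ball, so the vertex set of $P$ is $S$.

Let $x,y\in S$ with $y\neq\pm x$, and put $c=1+\ip xy>0$. The linear function $\ip{x+y}{\cdot}$ equals $c$ at $x$ and $y$, and equals $-c$ at $-x$ and $-y$. At any other point $z\in S$,
\[
\ip{x+y}{z}=c-F(x,y,-z)<c .
\]
Thus its maximum over $S$ is attained exactly at $x$ and $y$, and so $[x,y]$ is an edge of $P$. \qed

\section{Verification of the formula}
We turn to Lemma \ref{construction}. Each $p_i$ is a unit vector because $(d-1)a_i^2+t_i^2=1$, and
\[
0=a_0<a_1<\cdots<a_m .
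\]
The points $\pm p_i$ have distinct last coordinates, so there are $2(m+1)=2^{d-1}+2$ of them. They span $\R^d$ because $p_0=(0,\ldots,0,1)$ and the vectors $a_1v_1,\ldots,a_mv_m$ span $\R^{d-1}$.

Now take $x,y,z$ from three different antipodal pairs. As $F$ is symmetric, we may assume that $x=\pm p_i$, $y=\pm p_j$, $z=\pm p_k$ with $i<j<k$ (the signs are arbitrary). Writing $x_\ell,y_\ell,z_\ell$ for coordinates, \eqref{F} gives
\[
F(x,y,z)=\sum_{\ell=1}^d (z_\ell+x_\ell)(z_\ell+y_\ell).
\]
For $\ell<d$ we have $|x_\ell|=a_i$, $|y_\ell|=a_j$, and $|z_\ell|=a_k$, the last being the largest. Hence both factors have the sign of $z_\ell$, and the $\ell$-th term is positive. Since $1\leq j<k$, we have $v_j\neq\pm v_k$, so $y_\ell$ and $z_\ell$ have the same sign for some $\ell<d$. That term is at least $(a_k-a_i)(a_k+a_j)$. The term with $\ell=d$ is at least $-(t_i+t_k)(t_j+t_k)$. Keeping only these two terms, and then using $a_j>a_i$ and $a_k^2-a_i^2=(t_i^2-t_k^2)/(d-1)$, we obtain
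\begin{align*}
F(x,y,z)&\geq (a_k-a_i)(a_k+a_j)-(t_i+t_k)(t_j+t_k)\\
&> a_k^2-a_i^2-(t_i+t_k)(t_j+t_k)\\
&=\frac{t_i+t_k}{d-1}\,\bigl(t_i-(d-1)t_j-d\,t_k\bigr).
\end{align*}
The last line is nonnegative, since $t_i\geq d\,t_j$ and $t_j\geq d\,t_k$. So $F(x,y,z)>0$, which proves Lemma \ref{construction} and with it Theorem \ref{main}. \qed

\section{Concluding remarks and open problems}
The proof gives slightly more than Theorem \ref{main}. The polytope is inscribed in a sphere, and each edge $[x,y]$ is exposed by the vector $x+y$. Up to scaling, this vector is the least-norm certificate used in sparse recovery by Fuchs \cite{Fuchs}.

Lemma \ref{edges} also yields a direct passage from acute sets to polytopes. Suppose that a finite acute set $A$ affinely spans $\R^{d-1}$. For small $\epsilon>0$ and $u\in A$, let $q_u=\bigl(\epsilon u,\sqrt{1-\epsilon^2\|u\|^2}\,\bigr)$. These vectors span $\R^d$, since after dividing their first $d-1$ coordinates by $\epsilon$ they tend to the vectors $(u,1)$ as $\epsilon\to0$. For distinct $u,v,w\in A$, the value $F(q_u,q_v,q_w)$ tends to $4$, while
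\[
F(q_u,q_v,-q_w)=\ip{q_u-q_w}{q_v-q_w}=\epsilon^2\ip{u-w}{v-w}+O(\epsilon^4)>0 .
\]
Up to permuting the arguments and negating all three, these are the only sign patterns. So $\{\pm q_u : u\in A\}$ is positive, and its convex hull is a cs $2$-neighborly $d$-polytope with $2|A|$ vertices. In particular, an acute set in $\R^{d-1}$ larger than that of \cite{GerHar} would improve Theorem \ref{main}.

For $d\geq3$, the best upper bound we know on the number of vertices of a cs $2$-neighborly $d$-polytope is $2^d-2$; see \cite{Nov}. Gerencs\'er and Harangi \cite{GerHar26} recently showed that an acute set in $\R^d$ has at most $2^d\bigl(1-\frac{c}{d\log(d+1)}\bigr)$ points, where $c>0$ is an absolute constant. Does a similar bound hold for cs $2$-neighborly polytopes? A more special question is whether a positive set in $\R^d$ can ever have more than $2^{d-1}+2$ elements.

\end{document}
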